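\documentclass[a4paper]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Norm}{Norm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem*{remarks}{Remarks}

\title{Transfinite Automorphism Towers of Hyperbolic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{automorphism tower} of a centerless group $G$ is the chain $G\le\Aut(G)\le\Aut(\Aut(G))\le\cdots$, continued transfinitely. For free groups, and for surface groups of genus at least $3$, it stops after one step. We construct a torsion-free, virtually special hyperbolic group whose tower stops after exactly $\omega^2$ steps, and we compute every term. As a corollary of the construction, no algorithm computes the height of the tower of a torsion-free hyperbolic group. The proofs use Bass--Serre theory, polynomial functions on groups, and a Rips construction.
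\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a group with trivial center. Then $G\cong\Inn(G)$ is normal in $\Aut(G)$, and $\Aut(G)$ again has trivial center. The \emph{automorphism tower} of $G$ is the ascending chain
\[\Aut^0(G)=G,\qquad \Aut^{\alpha+1}(G)=\Aut(\Aut^\alpha(G)),\qquad \Aut^\lambda(G)=\bigcup_{\alpha<\lambda}\Aut^\alpha(G),\]
where $\lambda$ is a limit ordinal. Its \emph{height} $\tau(G)$ is the least $\alpha$ with $\Out(\Aut^\alpha(G))=1$. Wielandt \cite{Wielandt} proved that $\tau(G)$ is finite for finite $G$. Thomas \cite{Thomas} proved that $\tau(G)$ always exists.

The classical torsion-free hyperbolic groups have short towers. The height is $1$ for non-abelian free groups of finite rank, by Dyer--Formanek \cite{DF}. It is $1$ for closed orientable surface groups of genus at least $3$, by work of Ivanov and McCarthy \cite{IM}. It is finite for closed hyperbolic manifold groups of dimension at least $3$, by Mostow rigidity and the lower bound on covolumes of lattices.

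This leads to the automorphism tower problem for hyperbolic groups. Let $G$ be torsion-free, non-elementary and hyperbolic. Must $\tau(G)$ be finite, or at least be at most $\omega$? Must $\Out(\Aut(G))$ be finite? We answer these questions in the negative.

\begin{thm}[A tower of height $\omega^2$]\label{main}
There is a one-ended, torsion-free, virtually special hyperbolic group $G$ with $\tau(G)=\omega^2$. More precisely,
\[\Out(\Aut^\alpha(G))\cong\begin{cases}\Z^2&\text{if }\alpha<\omega,\\ \Z&\text{if }\omega\le\alpha<\omega^2.\end{cases}\]
For $n<\omega$, the group $\Aut^n(G)$ has a finite classifying space and cohomological dimension $2n+3$.
\end{thm}

\begin{remarks}[on Theorem \ref{main}]\
\begin{enumerate}[label=\arabic*.]
\item The closest earlier examples that we know are the following. Hulse \cite{Hulse} showed that the infinite dihedral group has height $\omega+1$. That group is hyperbolic, but it is elementary and has torsion. Bartholdi--Sidki \cite{BS} showed that Grigorchuk's group, which is not finitely presented, has an infinite tower. Much taller towers occur among arbitrary groups \cite{Thomas,HK}, but those constructions do not give hyperbolic groups. Fullarton \cite{Fullarton} studies the corresponding questions for right-angled Artin groups.

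\item By a theorem of Burnside, $\tau(G)\le1$ if and only if $\Inn(G)$ is characteristic in $\Aut(G)$. In Theorem \ref{main}, the orbit of $\Inn(G)$ under $\Aut^2(G)$ is indexed by $\Out(\Aut(G))\cong\Z^2$. So $\Aut(G)$ has infinitely many normal subgroups isomorphic to $G$. In contrast, $\Aut(F_n)$ has only one normal subgroup isomorphic to $F_n$ for $n\geq 3$ \cite{Formanek}.

\item We do not determine all heights of hyperbolic groups. In particular, we do not know whether a height greater than $\omega^2$ occurs.
\end{enumerate}
\end{remarks}

Theorem \ref{main} comes from a construction that accepts any finitely presented group as input. Say that an element of a group \emph{survives} if it has nontrivial image in some torsion-free nilpotent quotient.

\begin{thm}[Prescribed towers]\label{general}
Let $Q$ be a finitely presented group and let $z\in Q$ be central. There is a one-ended, torsion-free hyperbolic group $G$ with
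\[\tau(G)=\begin{cases}\omega^2&\text{if $z$ survives},\\ \omega&\text{otherwise}.\end{cases}\]
Every $\Out(\Aut^\alpha(G))$ is free abelian of finite rank. For $\alpha=n<\omega$ this rank is twice the rank of $I^n/I^{n+1}$, where $I$ is the augmentation ideal of the integral group ring of $(Q/\langle z\rangle)*\Z$.
\end{thm}

\begin{cor}[The height is not computable]\label{undec}
There is no algorithm which, given a finite presentation of a one-ended, torsion-free hyperbolic group $G$ with $\tau(G)\in\{\omega,\omega^2\}$, determines $\tau(G)$.
\end{cor}

\subsection*{Structure of the Proof}
The group $G$ is the fundamental group of a graph of groups with two cyclic edge groups. Let $T$ be its Bass--Serre tree. A Dehn twist turns all edges of $T$ in one orbit by the same amount. Letting the amount vary from edge to edge produces a large group $U$ with $G\le U\le\Aut(T)$.

The tower of $G$ consists of twists by polynomial functions. For the group in Theorem \ref{main} these are polynomials in two variables $x$ and $y$, and the allowed degree in $x$ rises by one at each step. Twisting by a polynomial of degree $n-1$ in $x$ shears $y$ by a polynomial of degree $n$. This extra degree keeps $y$ out of the tower at every finite stage. In the same way, each further power of $y$ costs $\omega$ steps.

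After constructing $G$ in Section 1, we divide the proof into two parts.
\begin{itemize}
\item \textbf{Sections 2--3:} Compute the chain of successive normalizers $G=U_0\le U_1\le\dots\le U_{\omega^2}$ in $U$.
\item \textbf{Section 4:} Recover $T$ from each abstract group $U_\alpha$, and deduce that $\Aut(U_\alpha)=\Norm_U(U_\alpha)$.
\end{itemize}
Section 5 combines the two parts, and Section 6 proves Corollary \ref{undec}.

Several ideas come from earlier work. The reduction of automorphism towers to normalizer towers is a method of Thomas \cite{Thomas}, and Bartholdi--Sidki \cite{BS} compute towers inside the automorphism group of a rooted tree. The group $U$ has a prescribed local action, like the groups of Burger--Mozes \cite{BM} and Smith \cite{Smith}. Section 4 is in the spirit of Forester's rigidity theorem for trees \cite{Forester}. Transfinite central series and normalizer chains for triangular polynomial vector fields appear in \cite{Bavula,ACG}.

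\section{The construction: $G=\langle A,B,t\rangle$.}

Groups act on trees without inversions, and the trivial group counts as cyclic. We use two standard facts about torsion-free hyperbolic groups. Solvable subgroups are cyclic. Maximal cyclic subgroups are self-normalizing, and distinct ones intersect trivially.

Call a group \emph{rigid} if it is torsion-free, non-elementary and hyperbolic, and fixes a vertex whenever it acts on a tree with cyclic edge stabilizers. Closed hyperbolic $3$-manifold groups are rigid. A hyperbolic group with infinite outer automorphism group splits over a virtually cyclic subgroup \cite{Paulin,BF2}. Hence a rigid group has finite outer automorphism group.

An element $d\ne1$ of a rigid group $A$ is \emph{asymmetric} if every automorphism of $A$ preserving $\langle d\rangle$ is conjugation by a power of $d$. In that case $\langle d\rangle$ is maximal cyclic.

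\begin{lem}\label{asym}
Every nontrivial normal subgroup $K$ of a rigid group $A$ contains an asymmetric element of $A$.
\end{lem}

\begin{proof}
The group $\Aut(A)$ contains $A$ with finite index, so it is hyperbolic, and $K$ is a non-elementary subgroup of it. We use the following result of Olshanskii \cite{Olshanskii}; see also \cite[Lemmas 5.5 and 5.6]{Hull}. A non-elementary subgroup $K$ of a hyperbolic group normalizes a unique maximal finite subgroup $E$. If $E=1$, then $K$ contains an element $d$ of infinite order such that $\langle d\rangle$ is a maximal virtually cyclic subgroup.

Since $A$ normalizes $K$, it normalizes $E$. Also $E$ normalizes $A$, and $A\cap E=1$. So $E$ centralizes $A$, which forces $E=1$. The normalizer of $\langle d\rangle$ in $\Aut(A)$ is virtually cyclic, so it equals $\langle d\rangle$.
\end{proof}

\begin{dfn}\label{data}
Let $z$ be a central element of a group $Q$. \emph{Admissible data} for $(Q,z)$ consist of:
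\begin{enumerate}[label=\roman*.]
\item rigid groups $A$ and $B$, where $B$ has finite abelianization;
\item a surjection $A\to Q$ whose kernel $K$ is killed by every homomorphism from $A$ to a torsion-free nilpotent group;
\item elements $c,c'\in A$ mapping to $z$, and asymmetric elements $d\in K$ of $A$ and $b$ of $B$, such that $\langle c\rangle$, $\langle c'\rangle$, $\langle d\rangle$ are pairwise non-conjugate maximal cyclic subgroups of $A$.
\end{enumerate}
The associated group is
\[G=\langle\, A,\ B,\ t\ \mid\ d=b,\ \ tc't^{-1}=c\,\rangle .\]
\end{dfn}

\begin{lem}\label{exist}
Admissible data exist whenever $Q$ is finitely presented.
\end{lem}

\begin{proof}
Let $S=\langle \mathsf p,\mathsf q\mid \mathsf p^2,\mathsf q^3\rangle$. By Ollivier--Wise \cite[Theorem 1.1]{OW}, there is an exact sequence
\[1\to K_0\to A\to Q\times S\to1\]
in which $A$ is torsion-free hyperbolic and $K_0$ is a nontrivial group with property (T). In particular $K_0$ is not cyclic. If $A$ acts on a tree with cyclic edge stabilizers, then $K_0$ fixes exactly one vertex, and so $A$ fixes that vertex. Thus $A$ is rigid. The kernel $K$ of $A\to Q$ is finitely generated with finite abelianization, since $K_0$ and $S$ are. This gives (ii).

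Let $c$ and $c'$ be any lifts of $(z,\mathsf{pq})$ and $(z,\mathsf{pqpq}^{-1})$. Choose an asymmetric element $d\in K_0$ by Lemma \ref{asym}. The elements $\mathsf{pq}$ and $\mathsf{pqpq}^{-1}$ are not proper powers in $S$, and they generate non-conjugate subgroups. The image of $d$ in $S$ is trivial. This gives the conditions on $c,c',d$ in (iii).

Finally, let $B$ be the fundamental group of a closed hyperbolic $3$-manifold with finite first homology, such as the Weeks manifold. Choose $b$ by Lemma \ref{asym}.
\end{proof}

From now until the end of Section 5, fix admissible data. Let $T$ be the Bass--Serre tree of $G$, and let $v_0$ be the vertex with stabilizer $A$. Let $e_t$ be the edge from $v_0$ to $tv_0$; its stabilizer is $\langle c\rangle$. Let $e_d$ be the edge from $v_0$ to the vertex with stabilizer $B$; its stabilizer is $\langle d\rangle$. The translates of these oriented edges are the \emph{$t$-edges} and the \emph{$d$-edges}. Condition (iii) gives:
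\begin{equation}\tag{$\dagger$}\label{mal}
\text{distinct edges at a vertex of $T$ have trivially intersecting stabilizers in $G$.}
\end{equation}
In particular, each vertex stabilizer $G_v$ acts faithfully on the edges at $v$ and fixes no other vertex.

\begin{lem}\label{hyp}
The group $G$ is torsion-free, hyperbolic and one-ended.
\end{lem}

\begin{proof}
The vertex groups are torsion-free, so $G$ is too. The edge groups are cyclic, hence quasiconvex in the vertex groups. By \eqref{mal}, a nontrivial element fixes at most one edge. So $G$ is hyperbolic by the combination theorem of Bestvina--Feighn \cite{BF1}.

Suppose $G$ acts on a tree with trivial edge stabilizers. Each of $A$, $B$ and $tAt^{-1}$ fixes exactly one vertex. These vertices coincide, because $A$ meets each of the other two groups nontrivially. So $G$ fixes this vertex, and $G$ is one-ended by Stallings' theorem.
\end{proof}

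\section{Twisting the tree: $G\le U\le\Aut(T)$.}

\subsection{Twisting functions}
Let $U$ be the group of automorphisms $u$ of $T$ with the following property: for every vertex $v$, some $u_v\in G$ agrees with $u$ on $v$ and on all edges at $v$. The element $u_v$ is unique by \eqref{mal}, and
\[(uu')_v=u_{u'v}\,u'_v.\]
Clearly $G\le U$, and $U$ preserves the types and orientations of edges.

For $e=ge_t$ put $c_e=gcg^{-1}$, and for $e=ge_d$ put $c_e=gdg^{-1}$. This is a well-defined generator of $G_e$. If $e$ runs from $v$ to $w$, then $u_v$ and $u_w$ agree on $e$. So there is a unique integer $f_u(e)$ with
\begin{equation}\label{twist}
u_w=u_v\,c_e^{f_u(e)}.
\end{equation}
We call $f_u$ the \emph{twisting function} of $u$. Write $\varphi_u$ for its restriction to the $t$-edges and $\psi_u$ for its restriction to the $d$-edges.

\begin{lem}\label{cocycle}
Let $E$ be the set of edges of $T$. For each vertex $v$, the map $u\mapsto(u_v,f_u)$ is a bijection $U\to G\times\Z^E$, and $G=\{u\mid f_u=0\}$. For $u,g\in U$,
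\begin{align}
f_{ug}&=f_u\circ g+f_g,\label{prod}\\
f_{ugu^{-1}}\circ u&=f_u\circ g-f_u+f_g.\label{conj}
\end{align}
\end{lem}

\begin{proof}
Given $u_v$ and a function $f$, equation \eqref{twist} determines $u_w$ for all $w$. Elements attached to adjacent vertices agree on the edge between them, so together they define a map $T\to T$. This map is a covering, hence an automorphism. It lies in $G$ exactly when $u_w$ does not depend on $w$.

Let $e$ run from $v$ to $w$. Since $g_vc_eg_v^{-1}=c_{ge}$, we have
\[(ug)_w=u_{gv}\,c_{ge}^{f_u(ge)}\,g_v\,c_e^{f_g(e)}=(ug)_v\,c_e^{f_u(ge)+f_g(e)}.\]
This is \eqref{prod}. Applying it to $(ugu^{-1})u=ug$ gives \eqref{conj}.
\end{proof}

\subsection{Labels}
The quotient of $G$ by the normal closure of $K$ and $B$ is
\[\rho:G\longrightarrow N=\langle\, Q,\ t\mid tz=zt\,\rangle .\]
The element $z$ is central in $N$. Put
\[\bar N=N/\langle z\rangle=\bar Q*\langle t\rangle,\qquad\text{where }\bar Q=Q/\langle z\rangle.\]
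A bar will denote the image of an element in $\bar N$.

Give the $t$-edge $ge_t$ the \emph{label} $\bar g\in\bar N$. Give the $d$-edge $ge_d$ the \emph{label} $\rho(g)\in N$. Through these labels, we regard functions on $\bar N$ as functions on the $t$-edges, and functions on $N$ as functions on the $d$-edges. We also identify functions on $\bar N$ with $z$-invariant functions on $N$.

Every $\varphi:\bar N\to\Z$ has a unique \emph{primitive} $\int\!\varphi:\bar N\to\Z$ satisfying
\[\textstyle(\int\!\varphi)(1)=0,\qquad (\int\!\varphi)(gq)=(\int\!\varphi)(g),\qquad(\int\!\varphi)(gt)=(\int\!\varphi)(g)+\varphi(g)\]
for all $g\in\bar N$ and $q\in\bar Q$. Indeed, $\bar N$ acts on a tree with one edge from $g\bar Q$ to $gt\bar Q$ for each $g\in\bar N$, and $(\int\!\varphi)(g)$ is the signed sum of $\varphi$ along the path from $\bar Q$ to $g\bar Q$.

\begin{lem}\label{labels}
Let $u\in U$ and $\gamma=u_{v_0}$.
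\begin{enumerate}[label=\Alph*.]
\item We have $\bar u_v=\bar\gamma$ for every vertex $v$. So $u$ acts on the labels of $t$-edges by left translation by $\bar\gamma$.
\item If $\varphi_u$ is a function on $\bar N$, then $u$ acts on the labels of $d$-edges by
\[\nu\longmapsto\rho(\gamma)\,\nu\,z^{(\int\!\varphi_u)(\bar\nu)}.\]
\end{enumerate}
\end{lem}

\begin{proof}
We have $\rho(c_e)=z$ for $t$-edges and $\rho(c_e)=1$ for $d$-edges. By \eqref{twist},
\[\rho(u_v)=\rho(\gamma)z^{m(v)},\]
where $m(v)$ is the signed sum of $\varphi_u$ over the $t$-edges on the path from $v_0$ to $v$. This proves A.

For B, note that $m(gv_0)$ does not change when $g$ is multiplied on the right by an element of $A$ or $B$, and that $m(gtv_0)=m(gv_0)+\varphi_u(\bar g)$. Hence $m(gv_0)=(\int\!\varphi_u)(\bar g)$. Now use $u(ge_d)=u_{gv_0}\,ge_d$.
\end{proof}

\section{Polynomial twists: $\Norm_U(U_\alpha)=U_{\alpha+1}$.}

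\subsection{Polynomial functions}
Let $\Lambda$ be a finitely generated group. For $f:\Lambda\to\Z$ and $\gamma\in\Lambda$, put $D_\gamma f(\nu)=f(\gamma\nu)-f(\nu)$. Define
\[P_0(\Lambda)=0,\qquad P_{n+1}(\Lambda)=\{f\mid D_\gamma f\in P_n(\Lambda)\text{ for all }\gamma\in\Lambda\}.\]
The elements of $P(\Lambda)=\bigcup_nP_n(\Lambda)$ are the \emph{polynomial functions}. The next lemma is classical; see \cite{Passi}.

\begin{lem}\label{poly}
Let $I$ be the augmentation ideal of $\Z\Lambda$.
\begin{enumerate}[label=\Alph*.]
\item $P_n(\Lambda)=\Hom(\Z\Lambda/I^n,\Z)$. This group is invariant under translations, and $P_{n+1}(\Lambda)/P_n(\Lambda)$ is free abelian of the same finite rank as $I^n/I^{n+1}$.
\item If $D_\gamma f$ is polynomial for every $\gamma$, then $f$ is polynomial.
\item If $f$ and $f'$ are polynomial, then so are $ff'$ and $\binom fi$ for $i\geq 0$.
\item An element $\gamma$ survives if and only if $f(\gamma)\ne f(1)$ for some polynomial $f$. Each polynomial function factors through a torsion-free nilpotent quotient.
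\end{enumerate}
\end{lem}

\begin{proof}
Part A holds because $I^n$ is spanned by the products $(\gamma_1-1)\cdots(\gamma_n-1)\nu$, and $\Z\Lambda/I^n$ is a finitely generated abelian group.

For B, the elements $\gamma$ with $D_\gamma f\in P_n(\Lambda)$ form a subgroup. For large $n$ it contains a finite generating set.

For C, products are polynomial by the Leibniz rule for $D_\gamma$ and induction. By A, a function with a nonzero polynomial multiple is polynomial. This applies to $\binom fi$.

For D, translations act on $P_n(\Lambda)$ by unitriangular integer matrices, and $f(\gamma)$ is the value at $1$ of the translate of $f$ by $\gamma$. Conversely, a finitely generated torsion-free nilpotent group embeds in a unitriangular group over $\Z$, and the matrix entries are polynomial.
\end{proof}

Write $P=P(N)$, $\bar P=P(\bar N)$ and $\bar P_n=P_n(\bar N)$. Thus $\bar P_n$ consists of the $z$-invariant elements of $P_n(N)$.

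\begin{lem}\label{descend}
Let $\varphi$ be a function on the $t$-edges and $\psi$ a function on the $d$-edges.
\begin{enumerate}[label=\Alph*.]
\item If $\varphi\circ\gamma-\varphi\in\bar P_n$ for all $\gamma\in G$, then $\varphi\in\bar P_{n+1}$.
\item If $\varphi\circ\gamma-\varphi\in\bar P$ for all $\gamma\in G$, then $\varphi\in\bar P$.
\item If $\psi\circ\gamma-\psi\in P$ for all $\gamma\in G$, then $\psi\in P$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the functions $g\mapsto\varphi(ge_t)$ and $g\mapsto\psi(ge_d)$ on $G$. In case A the first lies in $P_{n+1}(G)$. In cases B and C the relevant function is polynomial by Lemma \ref{poly}.B. Every homomorphism from $G$ to a torsion-free nilpotent group kills $K$ and $B$, by Definition \ref{data}. So polynomial functions on $G$ factor through $N$. Finally, the first function is invariant under right multiplication by $c$, so it factors through $\bar N$.
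\end{proof}

Let $x:\bar N\to\Z$ be the exponent sum of $t$. Then
\begin{equation}\label{binom}
\textstyle\binom xn\in\bar P_{n+1}\setminus\bar P_n\qquad\text{and}\qquad\int\!\binom xn=\binom x{n+1}.
\end{equation}
For any $\varphi$, the function $D_\gamma\!\int\!\varphi-\int\! D_\gamma\varphi$ is constant. By induction on $n$, it follows that $\int\!\bar P_n\subset\bar P_{n+1}$.

Let $\Delta=D_z$, acting on functions on $N$. A \emph{triangular map} is a map $N\to N$ of the form
\[\sigma(\nu)=\gamma\,\nu\,z^{(\int\!\varphi)(\bar\nu)},\qquad \gamma\in N,\quad\varphi\in\bar P.\]
Since $\sigma(\nu z)=\sigma(\nu)z$, the operator $\Delta$ commutes with precomposition by $\sigma$. In particular it commutes with every $D_\gamma$. If $\psi\in P$, then $\Delta^i\psi=0$ for large $i$, and Newton's formula gives
\[\psi(\sigma(\nu))=\sum_{i\ge0}\binom{(\int\!\varphi)(\bar\nu)}{i}\,(\Delta^i\psi)(\gamma\nu).\]
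Hence $P$ is invariant under triangular maps, by Lemma \ref{poly}.C. On $z$-invariant functions, $\sigma$ acts as translation by $\bar\gamma$.

\subsection{The groups $U_\alpha$}
For an ordinal $\alpha=\omega k+n$ with $k,n<\omega$, define
\[\Phi_\alpha=\begin{cases}\bar P_n&\text{if }k=0,\\ \bar P&\text{if }k\ge1,\end{cases}\qquad\qquad\Psi_\alpha=\{\psi\in P\mid\Delta^k\psi\in\bar P_n\}.\]
Put $\Phi_{\omega^2}=\bar P$ and $\Psi_{\omega^2}=P$. For $\alpha\le\omega^2$, let
\[U_\alpha=\{u\in U\mid\varphi_u\in\Phi_\alpha,\ \psi_u\in\Psi_\alpha\}.\]

By Lemma \ref{labels} and the previous subsection:
\begin{equation}\tag{$\ddagger$}\label{inv}
\text{every $u\in U$ preserves $\Phi_\alpha$, and if $\varphi_u\in\bar P$ then $u$ preserves $\Psi_\alpha$.}
\end{equation}
The identity $\varphi_{u^{-1}}=-\varphi_u\circ u^{-1}$ shows that the condition $\varphi_u\in\bar P$ passes to $u^{-1}$. Together with \eqref{prod}, this shows that each $U_\alpha$ is a subgroup. Also $U_0=G$.

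The chain $(U_\alpha)$ is ascending and continuous at limit ordinals. Indeed, a polynomial $\psi$ satisfies $\Delta^k\psi\in\bar P$ exactly when $\Delta^{k+1}\psi=0$, and every polynomial is killed by some power of $\Delta$.

\begin{prop}[The normalizer chain]\label{normalizer}
For $\alpha<\omega^2$ we have $\Norm_U(U_\alpha)=U_{\alpha+1}$ and
\[U_{\alpha+1}/U_\alpha\cong(\Phi_{\alpha+1}/\Phi_\alpha)\oplus(\Psi_{\alpha+1}/\Psi_\alpha).\]
The group $U_{\omega^2}$ is its own normalizer in $U$.
\end{prop}

\begin{proof}
The proof has three steps.

\smallskip\noindent\textbf{\ref{normalizer}.A. The subgroup $U_\alpha$ is normal in $U_{\alpha+1}$.}
Write $\alpha=\omega k+n$, and let $u,g\in U_{\alpha+1}$. Since $g$ acts on $\bar N$ by a translation, $\varphi_u\circ g-\varphi_u\in\Phi_\alpha$. Since $\Delta^k\psi_u\in\bar P_{n+1}$, we also have
\[\Delta^k(\psi_u\circ g-\psi_u)=(\Delta^k\psi_u)\circ g-\Delta^k\psi_u\in\bar P_n.\]
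So $\psi_u\circ g-\psi_u\in\Psi_\alpha$. By \eqref{prod}, the map $u\mapsto(\varphi_u,\psi_u)$ induces a homomorphism
\[U_{\alpha+1}\longrightarrow(\Phi_{\alpha+1}/\Phi_\alpha)\oplus(\Psi_{\alpha+1}/\Psi_\alpha).\]
Its kernel is $U_\alpha$, and it is onto by Lemma \ref{cocycle}.

\smallskip\noindent\textbf{\ref{normalizer}.B. Normalizing elements have polynomial twisting functions.}
Let $\alpha\le\omega^2$, and suppose $u\in U$ normalizes $U_\alpha$. By \eqref{conj} and \eqref{inv}, we have $\varphi_u\circ\gamma-\varphi_u\in\Phi_\alpha$ for all $\gamma\in G$. Lemma \ref{descend} gives $\varphi_u\in\bar P$, and $\varphi_u\in\bar P_{n+1}$ if $\alpha=n$ is finite.

Now \eqref{inv} shows that $u$ preserves $\Psi_\alpha$. So \eqref{conj} gives
\begin{equation}\label{cond}
\psi_u\circ g-\psi_u\in\Psi_\alpha\qquad\text{for all }g\in U_\alpha.
\end{equation}
Taking $g\in G$ and applying Lemma \ref{descend}, we get $\psi_u\in P$. This settles the case $\alpha=\omega^2$.

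\smallskip\noindent\textbf{\ref{normalizer}.C. The degree in the $z$-direction does not rise.}
Let $u$ be as in Step B, with $\alpha=\omega k+n$. Put $h=\Delta^k\psi_u$. It remains to show that $h\in\bar P_{n+1}$. By \eqref{cond},
\begin{equation}\label{cond2}
h\circ g-h\in\bar P_n\qquad\text{for all }g\in U_\alpha.
\end{equation}
Taking $g\in G$ shows that $h\in P_{n+1}(N)$ and that each $D_\gamma h$ is $z$-invariant. Hence $D_\gamma\Delta h=\Delta D_\gamma h=0$ for all $\gamma\in N$, and $\Delta h$ is a constant $\kappa$. We must show that $\kappa=0$.

If $\alpha=0$, then $h$ is constant and $\kappa=0$. If $\alpha>0$, put $m=\max(n,1)$. Then $\binom x{m-1}\in\Phi_\alpha$. Let $g\in U_\alpha$ be the element with
\[\textstyle g_{v_0}=1,\qquad\varphi_g=\binom x{m-1},\qquad\psi_g=0.\]
By Lemma \ref{labels} and \eqref{binom}, we have $h\circ g-h=\kappa\binom xm$. Since $m\ge n$, no nonzero multiple of $\binom xm$ lies in $\bar P_n$. So \eqref{cond2} forces $\kappa=0$.
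\end{proof}

\section{Recovering the tree: $\Aut(H)=\Norm_U(H)$.}

In this section we characterize the vertices and edges of $T$ algebraically.

\begin{prop}[Automorphisms are twists]\label{rigid}
Let $G\le H\le U_{\omega^2}$. Then $H$ has trivial center, and conjugation gives an isomorphism $\Norm_U(H)\to\Aut(H)$.
\end{prop}

\begin{proof}
An automorphism of $T$ that centralizes $G$ fixes every vertex $v$, because $v$ is the only vertex fixed by $G_v$. This proves the first claim and the injectivity in the second. Let $\theta\in\Aut(H)$. We show in four steps that $\theta$ is conjugation by an element of $U$.

\smallskip\noindent\textbf{\ref{rigid}.A. Edge stabilizers in $H$ are solvable.}
For a vertex $v$, the map $u\mapsto u_v$ is a retraction $H_v\to G_v$. Let $R_v$ be its kernel. Then $H_v=R_v\rtimes G_v$, and $H_e=R_v\rtimes G_e$ for each edge $e$ at $v$.

By Lemma \ref{labels}.A, the group $R_v$ acts trivially on the labels of $t$-edges. So $u\mapsto\varphi_u$ is a homomorphism on $R_v$, by \eqref{prod}. If $u$ lies in its kernel, then $\rho(u_w)=1$ for all $w$ by \eqref{twist}, so $u$ acts trivially on the labels of $d$-edges. Hence $u\mapsto\psi_u$ is a homomorphism on this kernel, and it is injective by Lemma \ref{cocycle}. Thus $R_v$ is metabelian and $H_e$ is solvable.

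\smallskip\noindent\textbf{\ref{rigid}.B. The automorphism $\theta$ permutes the vertex stabilizers.}
Fix a vertex $v$, and put $L=\theta(G_v)$ and $R=\theta(R_v)$. The group $L$ is rigid. Its edge stabilizers in $T$ are solvable, hence cyclic. So $L$ fixes a vertex $w$, and no finite-index subgroup of $L$ fixes an edge. In particular, $w$ is the only vertex fixed by $L$.

Suppose that $R$ fixes no vertex. A group acting on a tree, with no fixed vertex and no non-abelian free subgroup, fixes an end or preserves a line \cite{PV}. So the set $Y$ of ends whose $R$-orbit has at most two elements is nonempty.

We claim that $|Y|\le2$. If $R$ contains a hyperbolic element, then $Y$ consists of ends of its axis. If it does not, then $Y$ cannot contain two ends. Otherwise a finite-index subgroup of $R$ would fix the line between them pointwise, and $R$ would fix a vertex.

Since $L$ normalizes $R$, it preserves $Y$. So a subgroup of index at most $2$ in $L$ fixes both $w$ and an end. That subgroup fixes an edge, which is a contradiction.

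Thus the fixed set of $R$ is a nonempty $L$-invariant subtree. Its vertex nearest to $w$ is fixed by $L$, so that vertex is $w$. Hence $\theta(H_v)\le H_w$. The same argument gives $\theta^{-1}(H_w)\le H_{v'}$ for some $v'$. Then $H_v\le H_{v'}$, so $v'=v$ and $\theta(H_v)=H_w$.

\smallskip\noindent\textbf{\ref{rigid}.C. The automorphism $\theta$ comes from $\Aut(T)$.}
Define a permutation $u$ of the vertices by $\theta(H_v)=H_{uv}$. It satisfies $u(gv)=\theta(g)u(v)$ for all $g\in H$.

Distinct vertices $v$ and $w$ are adjacent if and only if $H_v\cap H_w$ lies in no third vertex stabilizer. Indeed, if they span an edge $e$, then $G_e$ fixes no third vertex by \eqref{mal}. If they are not adjacent, then $H_v\cap H_w$ fixes the vertices between them. So $u\in\Aut(T)$, and $\theta$ is conjugation by $u$.

\smallskip\noindent\textbf{\ref{rigid}.D. The element $u$ lies in $U$.}
The group $H_v$ acts on the edges at $v$ through $G_v$. There are three orbits if $v\in Gv_0$, and one orbit otherwise. So $u$ preserves the two types of vertices. It therefore preserves the set of $d$-edges.

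We must show that at each vertex $u$ agrees with an element of $G$. We may multiply $u$ on either side by elements of $G$. So we may assume that the vertex is an endpoint of $e_d$, and that $u$ fixes $e_d$.

Suppose the vertex is $v_0$. The permutation that $u$ induces on the edges at $v_0$ normalizes the faithful action of $A$. It therefore induces $\beta\in\Aut(A)$ with $\beta(G_e)=G_{ue}$ for every edge $e$ at $v_0$. In particular $\beta$ preserves $\langle d\rangle$. Since $d$ is asymmetric, we can multiply $u$ by a power of $d$ to arrange that $\beta$ is the identity. Then $G_{ue}=G_e$, so $ue=e$ by \eqref{mal}.

The other endpoint of $e_d$ is handled in the same way, using $B$ and $b$.
\end{proof}

\section{Conclusion: $\Aut^\alpha(G)=U_\alpha$.}

By Propositions \ref{normalizer} and \ref{rigid} and transfinite induction, there are isomorphisms
\[\Aut^\alpha(G)\cong U_\alpha\qquad(\alpha\le\omega^2)\]
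compatible with the inclusions, and $\Out(U_{\omega^2})=1$. For $\alpha<\omega^2$,
\begin{equation}\label{out}
\Out(\Aut^\alpha(G))\cong(\Phi_{\alpha+1}/\Phi_\alpha)\oplus(\Psi_{\alpha+1}/\Psi_\alpha).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general}]
Take admissible data from Lemma \ref{exist}. The group $G$ is one-ended, torsion-free and hyperbolic by Lemma \ref{hyp}.

For $\alpha=n$ finite, the group \eqref{out} is $(\bar P_{n+1}/\bar P_n)^2$. It is nonzero by \eqref{binom}, and it has the stated rank by Lemma \ref{poly}.A. For $\alpha=\omega k+n$ with $k\ge1$, the first summand in \eqref{out} vanishes, and $\Delta^k$ embeds the second summand in $\bar P_{n+1}/\bar P_n$. So \eqref{out} is always free abelian of finite rank.

Since $Q$ is a retract of $N$, the element $z$ survives in $Q$ if and only if it survives in $N$. If $z$ does not survive, then $P=\bar P$ by Lemma \ref{poly}.D. In that case $U_\omega=U_{\omega^2}$ and $\tau(G)=\omega$.

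Suppose that $z$ survives. Then $\Delta\psi\ne0$ for some $\psi\in P$. A suitable product of operators $D_\gamma$ takes $\Delta\psi$ to a nonzero constant $\kappa$. These operators commute with $\Delta$, so there is $y\in P$ with $\Delta y=\kappa$. Then
\[\textstyle\Delta^k\big(y^k\binom xn\big)=k!\,\kappa^k\binom xn\in\bar P_{n+1}\setminus\bar P_n .\]
Hence $\Psi_{\alpha+1}\ne\Psi_\alpha$ for every $\alpha<\omega^2$, and $\tau(G)=\omega^2$.
\end{proof}

The following example proves Theorem \ref{main}.

\begin{exm}\label{example}
Take a pseudo-Anosov map of the closed surface of genus $2$ that acts as $-1$ on homology. One exists because every integral symplectic matrix is induced by a pseudo-Anosov map \cite{Papadopoulos}. By Thurston's theorem its mapping torus is hyperbolic. Let $A$ be the fundamental group of the mapping torus, so that $H_1(A;\Z)\cong\Z\oplus(\Z/2)^4$.

Let $Q=\Z=\langle z\rangle$, and let $A\to Q$ be induced by the fibration. Since $A$ has first Betti number $1$, its torsion-free nilpotent quotients are cyclic. So they kill the fiber group $K$. Choose $c,c'\in A$ mapping to $z$ and lying in different homology classes. Choose $d\in K$ by Lemma \ref{asym}, and let $B$ and $b$ be as in Lemma \ref{exist}. These data are admissible.

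Closed hyperbolic $3$-manifold groups are virtually special \cite{Agol}. A hyperbolic group that splits over a quasiconvex subgroup with virtually special vertex groups is virtually special \cite[Theorem 13.3]{Wise}. Applying this twice shows that $G$ is virtually special.

Here $N=\{t^xz^y\}\cong\Z^2$, and $P$ is the ring of integer-valued polynomials in $x$ and $y$. For $\alpha\le\omega^2$,
\[\textstyle\Phi_\alpha\ \text{has basis}\ \{\binom xi\mid i<\min(\alpha,\omega)\},\qquad\Psi_\alpha\ \text{has basis}\ \{\binom xi\binom yj\mid\omega j+i<\alpha\}.\]
By \eqref{out}, the group $\Out(\Aut^\alpha(G))$ is $\Z^2$ for finite $\alpha$ and $\Z$ for $\omega\le\alpha<\omega^2$. So $\tau(G)=\omega^2$.

Finally, let $H=U_n$ with $n$ finite. The twisting functions of elements of $H$ factor through $\bar N$, on which $R_v$ acts trivially. Hence $R_v\cong\bar P_n\oplus\bar P_n\cong\Z^{2n}$. So $H$ acts cocompactly on $T$ with vertex stabilizers $\Z^{2n}\rtimes G_v$ and edge stabilizers $\Z^{2n}\rtimes\Z$. These are the fundamental groups of closed aspherical manifolds of dimensions $2n+3$ and $2n+1$. It follows that $U_n$ has a finite classifying space and cohomological dimension $2n+3$.
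\end{exm}

\section{A proof that the height is not computable.}

We need to know that survival of central elements is undecidable. Results of this kind go back to Gurevich \cite{Gurevich} for semigroups and Kharlampovich \cite{Kharlampovich} for finite nilpotent groups. Since we need central elements and torsion-free quotients, we give a proof. The group used is modeled on the matrix groups of Abels \cite{Abels}.

\begin{lem}\label{machine}
There are a finitely presented group $Q$ and a computable family of words $z_w$, each representing a central element of $Q$, such that no algorithm decides whether $z_w$ survives.
\end{lem}

\begin{proof}
\textbf{\ref{machine}.A. A monoid.}
Fix a deterministic Turing machine with undecidable halting problem. We use Post's encoding \cite{Post}. A configuration is a word consisting of a left marker $\mathsf L$, then tape symbols and one state symbol, then a right marker $\mathsf R$. The steps of the machine are given by finitely many rewriting rules $\ell\to r$. Each side of a rule contains one state symbol and at most one marker. Applying a rule to a configuration, forwards or backwards, gives a configuration.

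Add a new letter $s$, and let $X$ be the set of all letters. Let $M$ be the monoid generated by $X$ with the following relations:
\begin{itemize}
\item $sa=as$, for each tape or state symbol $a$;
\item $\ell=r'$, for each rule $\ell\to r$, where $r'$ is $r$ with an $s$ inserted before the state symbol.
\end{itemize}
For a configuration $w$, let $C(w)$ be the set of words equal to $w$ in $M$.

If the machine runs forever from $w$, then $C(w)$ contains arbitrarily long words, since each step adds an $s$.

Suppose instead that the machine halts from $w$ after $m$ steps. Consider the following property of a word: it begins with $\mathsf L$ and ends with $\mathsf R$; it contains $j\le m$ letters $s$; and deleting these letters leaves a configuration that reaches the final configuration of $w$ in exactly $m-j$ steps. The word $w$ has this property. Because the machine is deterministic, the relations preserve it. The words with this property have bounded length, so $C(w)$ is finite.

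\smallskip\noindent\textbf{\ref{machine}.B. A ring.}
Let $F$ be the free group on symbols $g_a$ for $a\in X$. Identify the letter $a$ with $g_a-1\in\Z F$. The letters generate the augmentation ideal $I$, both as a left ideal and as a right ideal.

Let $J$ be the two-sided ideal generated by the differences of the two sides of the relations of $M$, together with $a\mathsf L$ and $\mathsf Ra$ for all $a\in X$. Every configuration $w$ satisfies
\[Iw\subset J\qquad\text{and}\qquad wI\subset J.\]
If the machine runs forever from $w$, then $w\in I^n+J$ for all $n$.

Suppose that the machine halts from $w$. Let $\Omega$ be the quotient of the monoid ring $\Z M$ by the span of all elements of $M$ that are not factors of $w$. The additive group of $\Omega$ is free abelian, and $w\ne0$ in $\Omega$. Since $C(w)$ is finite, the letters generate a nilpotent ideal $\mathfrak a\subset\Omega$. The words $a\mathsf L$ and $\mathsf Ra$ vanish in $\Omega$. So $g_a\mapsto1+a$ defines a ring homomorphism $\Z F\to\Omega$ that kills $J$ but not $w$.

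\smallskip\noindent\textbf{\ref{machine}.C. A group.}
For $g\in F$, write $g_1,g_2,g_3$ for its three copies in $F\times F\times F$. Let $Q_0$ be generated by $F\times F\times F$ and three further elements $\xi,\eta,\zeta$, with relations
\begin{gather*}
[\xi,g_1g_2]=[\xi,g_3]=1,\qquad[\eta,g_2g_3]=[\eta,g_1]=1,\qquad[\zeta,g_1g_3]=[\zeta,g_2]=1,\\
[\xi,\eta]=\zeta,\qquad[\zeta,\xi]=[\zeta,\eta]=1.
\end{gather*}
Here $[p,q]=pqp^{-1}q^{-1}$. It suffices to impose these relations for the generators $g$ of $F$, so $Q_0$ is finitely presented. Put
\[\zeta(g)=g_1\zeta g_1^{-1}=g_3^{-1}\zeta g_3.\]
The second expression shows that $\zeta(g)$ commutes with $\xi$, and the first shows that it commutes with $\eta$. So it commutes with $\zeta$. Conjugating, we see that all the elements $\zeta(g)$ commute with each other. Thus $g\mapsto\zeta(g)$ extends to a homomorphism $r\mapsto\zeta(r)$ on the additive group of $\Z F$. It satisfies
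\[g_1\zeta(r)g_1^{-1}=\zeta(gr),\qquad g_2\zeta(r)g_2^{-1}=\zeta(r),\qquad g_3^{-1}\zeta(r)g_3=\zeta(rg).\]

Let $Q$ be obtained from $Q_0$ by adding the relation $\zeta(r)=1$ for each of the finitely many generators $r$ of $J$. Then $\zeta(J)=1$ in $Q$. For a configuration $w$, put $z_w=\zeta(w)$. This element is central in $Q$, because $Iw$ and $wI$ lie in $J$.

Since $\zeta((g-1)r)=[g_1,\zeta(r)]$, the subgroup $\zeta(I^n)$ lies in the $(n+1)$st term of the lower central series of $Q$. So if the machine runs forever from $w$, then $z_w$ does not survive.

If the machine halts from $w$, map $Q$ to $3\times3$ matrices over $\Omega$ by
\begin{gather*}
g_1\mapsto\operatorname{diag}(g,1,1),\qquad g_2\mapsto\operatorname{diag}(1,g,1),\qquad g_3\mapsto\operatorname{diag}(1,1,g),\\
\xi\mapsto1+E_{12},\qquad\eta\mapsto1+E_{23},\qquad\zeta\mapsto1+E_{13}.
\end{gather*}
Then $\zeta(r)\mapsto1+rE_{13}$, and all the relations hold. The image lies in $1+\mathfrak n$, where $\mathfrak n$ is the ring of upper triangular matrices with diagonal entries in $\mathfrak a$. This ring is nilpotent and additively torsion-free, so the group $1+\mathfrak n$ is torsion-free nilpotent. The image of $z_w$ is $1+wE_{13}\ne1$.

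Hence $z_w$ survives if and only if the machine halts from $w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
Let $Q$ and $z_w$ be as in Lemma \ref{machine}. In the proof of Lemma \ref{exist}, the choices of $A$, $B$, $d$ and $b$ depend only on $Q$. Fix them, along with finite presentations of $A$ and $B$ and lifts to $A$ of the generators of $Q\times S$. Words representing lifts $c$ and $c'$ of $(z_w,\mathsf{pq})$ and $(z_w,\mathsf{pqpq}^{-1})$ can then be computed from $w$. So a finite presentation of the associated group $G_w$ can be computed from $w$.

By the proof of Theorem \ref{general}, the group $G_w$ is one-ended, torsion-free and hyperbolic. Its height is $\omega^2$ if $z_w$ survives and $\omega$ otherwise. By Lemma \ref{machine}, no algorithm distinguishes the two cases.
\end{proof}

\end{document}
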